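\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\MLD}{M_{\mathrm{LD}}}
\newcommand{\GLD}{G_{\mathrm{LD}}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Self-distributivity is coherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

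\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\begin{abstract}
\noindent Abstract:
The self-distributive law underlies the theory of racks, the ordering of the braid groups, and the algebra of elementary embeddings. We prove Dehornoy's Embedding Conjecture: the monoid that describes the geometry of this law embeds in its group of fractions. This gives self-distributive counterparts of Mac Lane's coherence theorem and of the Tamari lattices. We also compute the rack homology of free shelves, and deduce that the rack cohomology of every shelf is a Quillen cohomology.

\vspace{\baselineskip}
\noindent MSC: 20N02 (18C10, 18G50, 20F36, 20M05)

\vspace{\baselineskip}
\noindent Keywords: Self-distributivity, shelves, Embedding Conjecture, coherence, Quillen cohomology
\end{abstract}

\section*{Introduction}

A {\em shelf} is a set with a binary operation that satisfies the self-distributive law
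\[
x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z).
\]
Racks are the shelves whose left multiplications are bijective. Free racks can be written down in terms of free groups. Free shelves are much harder to understand, and their study has led to the Laver tables and to the ordering of the braid groups~\cite{Laver:free,Deh:braids}.

Dehornoy approached free shelves through {\em expansions}, the sequences of applications of the law from left to right. He found five families of relations between expansions. Four of them express naturality, and the fifth is a heptagon that takes the place of Mac Lane's pentagon. They present a monoid~$\MLD$ and a group~$\GLD$. His {\em Embedding Conjecture}~\cite[Ch.~IX]{Deh:book} asserts that the homomorphism~$\MLD\to\GLD$ is injective. Equivalently, the five families account for all relations between expansions.

Dehornoy proved that~$\MLD$ is left cancellative and has least common right multiples, so that the problem is right cancellation. He verified the conjecture for special families of elements, among them the simple elements and the braidlike ones~\cite{Deh:book,Deh:monoid}. Later he placed it in the theory of left-Garside categories, where it becomes the faithfulness of a certain endofunctor; see~\cite{Deh:Garside} and~\cite[Ch.~XI]{DDGKM}. To our knowledge, the general case has remained open. It is settled by Theorem~\ref{thm:embedding} and Corollary~\ref{cor:coherence}, which we summarize as follows.

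\begin{theorem*}
The monoid~$\MLD$ is cancellative and embeds in~$\GLD$. Any two expansions with the same source and target are equal modulo Dehornoy's relations, and the terms into which a given term expands form a lattice.
\end{theorem*}

The corresponding facts for associativity are Mac Lane's coherence theorem~\cite{MacLane} and the lattice property of the Tamari order~\cite{HT}.

There is a loose parallel with Szymik's proof~\cite{Szymik} that rack and quandle cohomology are Quillen cohomologies. He exchanges a small, explicit construction for a large resolution, and proves a comparison theorem whose only specific input concerns the free objects. The proof of the theorem above has a similar shape, though without the homological algebra. The large replacement is Dehornoy's endofunctor, and the comparison is combinatorial. The new step is Theorem~\ref{thm:comparison}, which recovers the possible first moves of an expansion from those of its replacement. Some care is needed here: one move of a term is seen in many places in the replacement, and it is not enough to inspect an arbitrary one of them (Example~\ref{ex:warning}).

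Once the free shelves are under control, Szymik's argument applies literally to shelf cohomology. The rack homology of free racks is known from~\cite{FRS,FGG}, and that of finite monogenic shelves from~\cite{Lebed}. Theorems~\ref{thm:free} and~\ref{thm:Quillen} add the following.

\begin{theorem*}
The rack homology of a free shelf vanishes above degree one. The rack cohomology of any shelf agrees, up to a shift, with its Quillen cohomology for the theory of shelves.
\end{theorem*}

Section~\ref{sec:monoid} recalls the monoid~$\MLD$ and translates its relations into rules for moving trees in a forest. Section~\ref{sec:replacement} describes the replacement functor explicitly. Section~\ref{sec:comparison} contains the comparison and the proof of the conjecture, and Section~\ref{sec:homology} treats homology.

\section{The geometry monoid}\label{sec:monoid}

This section collects what we need from Dehornoy's work and sets up a notation without addresses. Throughout, composition is written from left to right: $f\cdot g$ means first~$f$, then~$g$.

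\subsection{Dehornoy's relations}

Subterms of a term are located by {\em addresses}, which are words in the letters~$0$~(left) and~$1$~(right). For an address~$\alpha$, let~$D_\alpha$ be the injective partial operator on terms that replaces a subterm~$a\rhd(b\rhd c)$ at~$\alpha$ by~$(a\rhd b)\rhd(a\rhd c)$.

\begin{definition}
The monoid~$\MLD$ and the group~$\GLD$ are generated by symbols~$D_\alpha$, subject to the following relations for all addresses~$\alpha,\beta,\gamma$.
\begin{align*}
D_{\alpha0\beta}D_{\alpha1\gamma}&=D_{\alpha1\gamma}D_{\alpha0\beta}
&D_{\alpha0\beta}D_\alpha&=D_\alpha D_{\alpha00\beta}D_{\alpha10\beta}\\
D_{\alpha10\beta}D_\alpha&=D_\alpha D_{\alpha01\beta}
&D_{\alpha11\beta}D_\alpha&=D_\alpha D_{\alpha11\beta}
\end{align*}
\[
D_\alpha D_{\alpha1}D_\alpha=D_{\alpha1}D_\alpha D_{\alpha1}D_{\alpha0}
\]
\end{definition}

The two sides of each relation define the same partial operator. Hence~$\MLD$ acts partially on terms, and we write~$t\bullet a$ for the action. Every element acts on all sufficiently deep complete binary terms. The names of the variables do not affect whether an element acts, so we mostly use a single variable.

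\begin{theorem}[Dehornoy~{\cite[Ch.~VII, VIII]{Deh:book}, \cite{Deh:monoid}}]\label{thm:Dehornoy}
\leavevmode
\begin{enumerate}
\item[\rm(a)] The monoid~$\MLD$ is left cancellative. Any two elements have a least common right multiple, and it acts on every term on which they both act. For two distinct generators, it is the value of the unique defining relation whose two sides begin with these generators.
\item[\rm(b)] If~$t\bullet a=t\bullet b$ for some term~$t$, then~$a$ and~$b$ have the same image in~$\GLD$.
\end{enumerate}
\end{theorem}

The proof of the Embedding Conjecture uses only part~(a).

\subsection{Forests and moves}

A {\em forest} is a finite, possibly empty, sequence of trees. A {\em tree}~$[F]$ consists of a forest~$F$ and a new root, whose children are the roots of~$F$. The roots of a forest count as siblings. A {\em block} is a run of consecutive siblings together with all their descendants.

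We identify terms with trees, so that the variable is the tree with one vertex and~$C\rhd[G]=[CG]$. The operators~$D_\alpha$ then become the {\em moves}
\[
C\,[G]\longrightarrow[CG]\,C,
\]
applied to a block of two trees. If~$c$ and~$d$ are the roots of~$C$ and~$[G]$, we denote this move by~$(c,d)$. We say that~$c$ {\em crosses}~$d$, and that the move {\em duplicates}~$C$.

\begin{definition}
The category~$\bfL$ has the forests as objects. The morphisms~$F\to F'$ are the elements~$a\in\MLD$ with~$[F]\bullet a=[F']$. A morphism~$g$ {\em divides}~$h$ if~$h=g\cdot h'$ for some~$h'$. This~$h'$ is unique, and we call it the {\em remainder}.
\end{definition}

Moves increase the number of vertices, so no move divides an identity. The relations are stable under adding a common prefix to all addresses. Therefore a morphism with source~$Z$ can be applied wherever~$Z$ appears as a block. Morphisms on disjoint blocks commute. We use juxtaposition and brackets for morphisms as we do for forests, and a forest also stands for its identity.

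Two moves~$m$ and~$n$ in a forest are {\em disjoint} if their pairs of vertices are disjoint. In that case~$n$ has two {\em copies} in the target of~$m$ if it lies in the tree duplicated by~$m$, and one copy otherwise. The first four families of relations say
\begin{equation}\label{eq:disjoint}
m\cdot(\text{the copies of }n)=n\cdot(\text{the copies of }m).
\end{equation}
Distinct moves that are not disjoint have the form~$(x,y)$ and~$(y,z)$ for three consecutive siblings. The last family of relations says
\begin{equation}\label{eq:heptagon}
(x,y)\cdot(x,z)\cdot(y,z)=(y,z)\cdot(x,z)\cdot(x,y)\cdot(x,y)'.
\end{equation}
Here the primed move takes place among the children of~$z$, and all others take place on the level of~$z$.

\begin{lemma}\label{lem:rules}
The following rules hold in~$\bfL$.
\begin{enumerate}
\item[\rm(a)] Let~$m$ and~$n$ be disjoint moves. Then~$n$ divides~$m\cdot h$ if and only if each copy of~$n$ divides~$h$, if and only if the product of the copies divides~$h$.
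\item[\rm(b)] If~$(x,y)$ and~$(y,z)$ divide~$h$, then so does the morphism~\eqref{eq:heptagon}.
\item[\rm(c)] Let~$g$ be a morphism on a block~$Z$, and let~$m$ be a move with neither of its two vertices in~$Z$. If~$g$ divides~$m\cdot h$, then~$g$, applied to any copy of~$Z$, divides~$h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Dehornoy}(a), the morphisms~\eqref{eq:disjoint} and~\eqref{eq:heptagon} are least common multiples. Two copies of~$n$ commute, and their product is their least common multiple. Together with left cancellation, this proves~(a) and~(b).

For~(c), write~$g=n\cdot g'$ with a move~$n$. By~(a) we have~$h=\tilde n\cdot h'$, where~$\tilde n$ is the product of the copies of~$n$. As~$n$ does not duplicate~$m$, we get~$m\cdot h=n\cdot m\cdot h'$. So~$g'$ divides~$m\cdot h'$, and by induction each copy of~$g'$ divides~$h'$. The claim follows, since morphisms on different copies of~$Z$ commute.
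\end{proof}

\subsection{Pushing a forest through a tree}

For forests~$E$ and~$G$, let
\[
\sigma_{E,G}\colon E\,[G]\longrightarrow[EG]\,E
\]
be the morphism in which the roots of~$E$, from last to first, cross the root of~$[G]$. It is natural in both variables. Indeed, naturality for a move between two roots of~$E$ follows from~\eqref{eq:heptagon} and~\eqref{eq:disjoint}, and for any other move it follows from~\eqref{eq:disjoint}.

A {\em core} of a tree~$B$ is a non-empty set of vertices that is closed under passing to parents and to left siblings. List it as~$x_1,\dots,x_r$ in preorder, with parents before children and left before right. Start with the forest~$EB$. For~$j=1,\dots,r$ in turn, a copy of~$E$ stands immediately to the left of~$x_j$, and we let it cross~$x_j$ by means of~$\sigma$. The composite is the {\em push}
\[
\pi_E\colon EB\longrightarrow B'E.
\]
The tree~$B'$ arises from~$B$ by inserting a copy of~$E$ below each core vertex, directly after its core children. The same vertices form a core of~$B'$.

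\begin{lemma}\label{lem:push}
Let~$U$,~$V$,~$B$ be trees, with a core chosen in~$B$. Then
\[
\pi_{UV}=(U\pi_V)\cdot(\pi_UV).
\]
Suppose that~$UVB$ is a block in the source of~$h$, and that both~$U\pi_V$ and the move between the roots of~$UV$ divide~$h$. Then~$\pi_{UV}\cdot\mu$ divides~$h$, where~$\mu$ is the move between the roots of any of the~$r+1$ copies of~$UV$ left by the push.
\end{lemma}

\begin{proof}
The~$j$-th step of~$\pi_{UV}$ is~$v_j\cdot u_j$, where first a copy of~$V$ and then a copy of~$U$ crosses~$x_j$. For~$i<j$ the moves~$u_i$ and~$v_j$ are disjoint, and neither duplicates the other. So they commute, and
\begin{equation}\label{eq:reorder}
(v_1\cdot u_1)\cdots(v_j\cdot u_j)=(v_1\cdots v_j)\cdot(u_1\cdots u_j).
\end{equation}
The case~$j=r$ is the first claim.

For the second, we show by induction that~\eqref{eq:reorder} divides~$h$, and that the moves on all~$j+1$ copies of~$UV$ divide the remainder~$h_j$. This holds for~$j=0$. Assume it for some~$j<r$. Since~$v_1\cdots v_{j+1}$ divides~$h$, the move~$v_{j+1}$ divides~$u_1\cdots u_j\cdot h_j$, and hence~$h_j$ by Lemma~\ref{lem:rules}(a). Apply Lemma~\ref{lem:rules}(b) to~$x_{j+1}$ and the copy of~$UV$ on its left. It shows that~$v_{j+1}\cdot u_{j+1}$ divides~$h_j$, and that the moves on the two resulting copies of~$UV$ divide~$h_{j+1}$. Lemma~\ref{lem:rules}(a) takes care of the other copies.
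\end{proof}

\section{The replacement functor}\label{sec:replacement}

The functor~$\Phi$ and the natural transformation~$\Delta$ of this section are due to Dehornoy~\cite{Deh:book,Deh:Garside}, who writes~$\partial$ for the operation on terms. Our labels are a variant of his description of~$\partial$ by cuts~\cite{Deh:fine}. We give proofs because we need the precise effect of~$\Phi$ on a move.

\subsection{The replacement of a forest}

Order the vertices of a forest~$F$ in postorder, with children before parents and left before right. For a vertex~$w$, the vertices smaller than~$w$ span a forest. Let~$N(w)=(v_1,\dots,v_k)$ be the list of its roots. Define a labelled tree recursively by
\[
\wh w=[\,\wh{v_k}\cdots\wh{v_1}\,],
\]
where the root has the label~$w$. If~$r_1,\dots,r_n$ are the roots of~$F$, put
\[
\Phi F=\wh{r_n}\cdots\wh{r_1}.
\]
In~$\Phi F$, labels decrease from parents to children, and from left to right among siblings. Every vertex with label~$w$ is the root of a tree~$\wh w$. We have
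\[
\Phi(E\,[G])=[\Phi(EG)]\,\Phi E.
\]
Accordingly, we define~$\Delta_F\colon F\to\Phi F$ to be the identity if~$F$ is empty, and
\begin{equation}\label{eq:Delta}
\Delta_{E[G]}=\sigma_{E,G}\cdot([\Delta_{EG}]\,\Delta_E).
\end{equation}

\begin{definition}
A pair~$(v,v')$ of vertices of~$F$ is {\em neighboring} if~$v$ has a next sibling~$b$, and~$v'$ is~$b$ or an iterated first child of~$b$. An {\em occurrence} of~$(v,v')$ in a labelled forest is a pair of adjacent siblings whose labels are~$v'$ and~$v$, in this order.
\end{definition}

A pair~$(v,v')$ is neighboring if and only if~$v$ is the immediate predecessor, in postorder, of the smallest vertex in the tree of~$v'$. It follows that the neighboring pairs are exactly the pairs that occur in~$\Phi F$. For such a pair, every vertex of~$\Phi F$ with label~$v'$ is followed by a sibling with label~$v$.

\begin{example}\label{ex:three}
Let~$F$ consist of three single vertices~$x,y,z$. Then~$\Phi F=\wh z\,\wh y\,\wh x$ with~$\wh z=[\,\wh y\,\wh x\,]$ and~$\wh y=[\,\wh x\,]$. The pair~$(y,z)$ occurs once, and~$(x,y)$ occurs twice.
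\end{example}

\subsection{The replacement of a move}

Let~$e=(c,d)\colon F\to F'$ be a move, and let~$C$ be the tree of~$c$. We name the vertices of~$F'$ as follows. The copy of~$C$ {\em below}~$d$ keeps the old names. The copy~$C^*$ to the right of~$d$ gets fresh names~$w^*$, for~$w\in C$. The postorder of~$F'$ is then that of~$F$, with~$C^*$ inserted directly after~$d$.

The lists~$N$ change in the following way.
\begin{itemize}
\item For an old vertex~$w\leqslant d$, the list~$N(w)$ is unchanged, and so is~$\wh w$.
\item For~$w\in C$, write~$N(w)=(L,K)$, where~$K$ is the part in~$C$. Then we have~$N(w^*)=(L,d,K^*)$.
\item In the lists of the old vertices~$w>d$, and in the list of roots, the consecutive entries~$c,d$ are replaced by~$d,c^*$ if they are present.
\end{itemize}

The occurrences of~$(c,d)$ in~$\Phi F$ span blocks~$\wh d\,\wh c$. These are pairwise disjoint, because labels decrease. The vertices of~$\wh c$ with labels in~$C$ form a core, and the second item shows that the push has the form~$\pi_{\wh d}\colon\wh d\,\wh c\to\wh{c^*}\,\wh d$.

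\begin{definition}\label{def:Phi}
The morphism~$\Phi(e)\colon\Phi F\to\Phi F'$ is the product, in any order, of the pushes~$\pi_{\wh d}$ at all occurrences of~$(c,d)$.
\end{definition}

\begin{remark}\label{rem:labels}
We also label the intermediate forests. In each move of~$\Phi(e)$, the root of a tree~$\wh d$ crosses a vertex with a label~$w\in C$. We change that label to~$w^*$, and all other vertices and their copies keep their labels. This leads to the labelling of~$\Phi F'$. Only trees~$\wh d$ are duplicated, and no move takes place inside one of them.
\end{remark}

\begin{proposition}\label{prop:natural}
Every move~$e\colon F\to F'$ divides~$\Delta_F$, and~$e\cdot\Delta_{F'}=\Delta_F\cdot\Phi(e)$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices of~$F=E[G]$. Suppose first that~$e$ lies in~$E$ or in~$G$. It induces a move~$e_1$ in~$EG$, and a move or an identity~$e_2$ in~$E$. Naturality of~$\sigma$ gives~$e\cdot\sigma=\sigma\cdot([e_1]e_2)$, and Definition~\ref{def:Phi} gives~$\Phi(e)=[\Phi(e_1)]\Phi(e_2)$, where~$\Phi(\id)=\id$. Both claims follow from~\eqref{eq:Delta} and the inductive hypothesis.

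Otherwise~$F=PC[G]$ and~$F'=P[H]C$ with~$H=CG$. Then~$\wh d=[\Phi(PH)]$. With
\[
\xi=\sigma_{P,H}\cdot([\Delta_{PH}]P)\colon P[H]\longrightarrow\wh d\,P,
\]
formula~\eqref{eq:Delta} reads~$\Delta_F=e\cdot(\xi C)\cdot(\wh d\,\Delta_{PC})$. In particular, the move~$e$ divides~$\Delta_F$.

For any forest~$K$, define~$\tau_K\colon\wh d\,\Phi(PK)\to\Phi(P[H]K)$ to be the identity if~$K$ is empty, and
\[
\tau_{K_1[K_2]}=\big(\sigma_{\wh d,\Phi(PK_1K_2)}\,\Phi(PK_1)\big)\cdot\big([\tau_{K_1K_2}]\,\tau_{K_1}\big).
\]
This lets~$\wh d$ cross, in preorder, the vertices of~$\Phi(PK)$ with labels in~$K$. Thus~$\tau_C=\Phi(e)$, and it suffices to prove
\[
\Delta_{P[H]K}=(\xi K)\cdot(\wh d\,\Delta_{PK})\cdot\tau_K
\]
for all~$K$. For the empty forest this is~\eqref{eq:Delta}. For~$K=K_1[K_2]$, abbreviate~$\Delta'=\Delta_{PK_1K_2}$, $\Delta''=\Delta_{PK_1}$, and~$\tau'=[\tau_{K_1K_2}]\tau_{K_1}$. Induction on the size of~$K$, followed by naturality of~$\sigma$ in its first and then in its second variable, gives
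\begin{align*}
\Delta_{P[H]K}
&=\sigma_{P[H]K_1,K_2}\cdot([\xi K_1K_2]\,\xi K_1)\cdot([\wh d\Delta']\,\wh d\Delta'')\cdot\tau'\\
&=(\xi K)\cdot\sigma_{\wh dPK_1,K_2}\cdot([\wh d\Delta']\,\wh d\Delta'')\cdot\tau'\\
&=(\xi K)\cdot(\wh d\,\sigma_{PK_1,K_2})\cdot(\wh d\,[\Delta']\Delta'')\cdot\big(\sigma_{\wh d,\Phi(PK_1K_2)}\Phi(PK_1)\big)\cdot\tau'\\
&=(\xi K)\cdot(\wh d\,\Delta_{PK})\cdot\tau_K.\qedhere
\end{align*}
\end{proof}

By left cancellation, every morphism~$f\colon F\to F'$ now determines a unique morphism~$\Phi(f)$ with
\begin{equation}\label{eq:natural}
f\cdot\Delta_{F'}=\Delta_F\cdot\Phi(f),
\end{equation}
and~$\Phi$ is a functor~$\bfL\to\bfL$.

\section{The comparison}\label{sec:comparison}

We want to recover~$f$ from~$\Phi(f)$. Only adjacent siblings define moves, but the induction requires us to keep track of all neighboring pairs.

\begin{definition}
Let~$f$ be a morphism with source~$F$. A neighboring pair in~$F$ is {\em marked by~$f$} if the move at each of its occurrences in~$\Phi F$ divides~$\Phi(f)$.
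\end{definition}

\begin{example}\label{ex:warning}
In Example~\ref{ex:three}, the morphism~$\Delta_F$ is~\eqref{eq:heptagon}. Write it as~$f\cdot(x,y)'$ with~$f\colon F\to F'$. Then~$(y,z)$ divides~$f$, so that~$(x,y)$ does not, by Lemma~\ref{lem:rules}(b). On the other hand, the move between the last two roots of~$F'$ divides~$\Delta_{F'}=(x,y)'\cdot\Phi(f)$. By Lemma~\ref{lem:rules}(a), the move at one of the two occurrences of~$(x,y)$ divides~$\Phi(f)$. In particular, the functor~$\Phi$ does not preserve greatest common divisors.
\end{example}

Three lemmas describe what happens to a marked pair when initial moves are cancelled.

\begin{lemma}\label{lem:stay}
Let~$e=(c,d)$ be a move, and let~$(v,v')$ be marked by~$e\cdot f$. If~$d\notin\{v,v'\}$, then~$(v,v')$ is neighboring in the target of~$e$, and it is marked by~$f$.
\end{lemma}

\begin{proof}
Since~$v'\neq d$, the move does not change the smallest vertex in the tree of~$v'$. Since~$v\neq d$, it inserts nothing directly after~$v$ in postorder. So the pair remains neighboring.

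After any move of~$\Phi(e)$, the crossed vertex has a fresh label, and both copies of the crossing vertex have the label~$d$. An occurrence of~$(v,v')$ contains none of these three vertices. It is therefore a copy of an earlier occurrence that is disjoint from the move. By Lemma~\ref{lem:rules}(a), the moves at all occurrences divide the remainder of~$\Phi(e\cdot f)$ at every stage of~$\Phi(e)$.
\end{proof}

\begin{lemma}\label{lem:copy}
Let~$K$ be a block of one or two trees that is followed by a sibling~$d$, and let~$s$ be the morphism~$\sigma$ in which~$K$ crosses~$d$. If~$v,v'\in K$ and~$(v,v')$ is marked by~$s\cdot f$, then~$(v^*,v'^*)$ is marked by~$f$.
\end{lemma}

\begin{proof}
The tree~$\wh d$ is the same for both moves of~$s$, if there are two. So Remark~\ref{rem:labels} describes all moves of~$\Phi(s)$, with~$K$ in place of~$C$.

Let~$(p,q)$ be an occurrence of~$(v^*,v'^*)$ in the target of~$\Phi(s)$. These two vertices do not lie in a tree~$\wh d$, so they have never been duplicated. They were already siblings in the source, with labels~$v'$ and~$v$. The moves preserve the order among siblings whose labels differ from~$d$. Hence only vertices with label~$d$ could have separated~$p$ from~$q$ in the source. This is impossible, since labels decrease there and~$d>v'$. Thus~$(p,q)$ starts out as an occurrence of~$(v,v')$.

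Each of~$p$ and~$q$ takes part in exactly one move of~$\Phi(s)$. The vertex~$p$ is crossed first, because it stands immediately to the left of~$q$ until then. The vertex~$x$ that crosses it stays between~$p$ and~$q$ until it crosses~$q$. The moves in between are disjoint from~$(x,q)$. They do not duplicate it, as~$q$ is not in a tree~$\wh d$. They are not duplicated by it, as nothing happens inside a tree~$\wh d$. By~\eqref{eq:disjoint}, we may therefore reorder so that~$(x,q)$ comes directly after~$(x,p)$.

The move~$(p,q)$ divides~$\Phi(s\cdot f)$. By Lemma~\ref{lem:rules}(a), it divides the remainder just before~$(x,p)$. By Lemma~\ref{lem:rules}(b), so does~$(x,p)\cdot(x,q)\cdot(p,q)$. All later moves of~$\Phi(s)$ are disjoint from~$(p,q)$, so that~$(p,q)$ divides~$\Phi(f)$.
\end{proof}

\begin{lemma}\label{lem:interrupt}
Let~$c,v,b_0$ be consecutive siblings. Let~$b_0,b_1,\dots,b_k=v'$, with~$k\geqslant0$, be such that each vertex is the first child of the previous one. Put~$e=(c,v)$, and suppose that~$(v,v')$ is marked by~$e\cdot f_0$.
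\begin{enumerate}
\item[\rm(a)] The pair~$(c^*,v')$ is marked by~$f_0$.
\item[\rm(b)] If~$f_0=e_0\cdots e_k\cdot f'$ with~$e_i=(c^*,b_i)$, then~$(v,v')$ is marked by~$f'$.
\end{enumerate}
\end{lemma}

In~(b), recall that after~$e_i$ the name~$c^*$ belongs to the first child of~$b_i$. After~$e_k$ the vertices~$b_i$ again form a chain of first children, so that~$(v,v')$ is neighboring again.

\begin{proof}
Every occurrence of~$(v,v')$ in the source of~$\Phi(e)$ is followed by a sibling with label~$c$. The morphism~$\Phi(e)$ consists of commuting pushes on the blocks~$\wh v\,\wh c$. First perform those that are not directly preceded by a sibling with label~$v'$. They include all pushes inside the trees with root label~$v'$. Their moves are disjoint from the occurrences of~$(v,v')$ and do not duplicate them.

Now the occurrences of~$(v,v')$ begin pairwise disjoint blocks~$UVB$. Here~$V=\wh v$ and~$B=\wh c$, and~$U$ is the tree~$\wh{v'}$ formed for the target of~$e$. On each block, the move between the roots of~$UV$ divides the remainder, by Lemma~\ref{lem:rules}(a). So does the outstanding push~$U\pi_V$. By Lemma~\ref{lem:push}, the remainder is divisible by~$(U\pi_V)\cdot g_\mu$, where
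\[
g_\mu=(\pi_UV)\cdot\mu
\]
and~$\mu$ is any of the moves in that lemma. Cancel~$U\pi_V$, and use Lemma~\ref{lem:rules}(c) for the pushes on the other blocks. With~$B'=\wh{c^*}$, we obtain the case~$i=0$ of the following statement.
\begin{quote}
$(*_i)$ Every occurrence of~$(c^*,v')$ in the source of~$\Phi(f_i)$ begins a block~$UB'V$, and on that block every~$g_\mu$ divides~$\Phi(f_i)$.
\end{quote}
Since~$g_\mu$ starts with the move at the occurrence, this proves~(a).

For~(b), put~$f_i=e_i\cdots e_k\cdot f'$. Assume~$(*_i)$ for some~$i<k$, and follow the moves of~$\Phi(e_i)$. In each of them a vertex with label~$b_i$ crosses a vertex with a label in the tree of~$c^*$. The crossing vertex lies in no block~$UB'V$, because all labels there are at most~$v'<b_i$. If the crossed vertex lay in such a block, it would then have to be the root of~$U$, and this has the wrong label. So Lemma~\ref{lem:rules}(c) applies. As in the proof of Lemma~\ref{lem:stay}, every occurrence of~$(c^*,v')$ after the move is a copy of an earlier one. This proves~$(*_{i+1})$.

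We arrive at~$(*_k)$. The morphism~$\Phi(e_k)$ is the product of the pushes~$\pi_UV$ on all blocks~$UB'V$. By cancellation and Lemma~\ref{lem:rules}(a), every move~$\mu$ divides~$\Phi(f')$. Every vertex with label~$v'$ in the source of~$\Phi(e_k)$ is the first root of one of these blocks. In the target, therefore, every such vertex begins one of the copies of~$UV$ left by the pushes. So the moves~$\mu$ cover all occurrences of~$(v,v')$.
\end{proof}

\begin{theorem}\label{thm:comparison}
If~$(v,v')$ is marked by~$f$, and~$b$ is the next sibling of~$v$, then the move~$(v,b)$ divides~$f$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices by which the target of~$f$ exceeds its source. A neighboring pair has at least one occurrence, so~$f$ is not an identity. Write~$f=e\cdot f_0$ with a move~$e=(c,d)$. If~$e=(v,b)$, we are done. Three cases remain.

{\em Case 1: the move~$e$ is disjoint from~$(v,b)$.} Then~$d\neq v$. Also~$d\neq v'$, because~$d$ is neither~$b$ nor a first child. By Lemma~\ref{lem:stay} and induction, the move~$(v,b)$ divides~$f_0$. If~$e$ duplicates~$(v,b)$, then~$v$ and~$v'$ lie in the tree of~$c$. In that event, Lemma~\ref{lem:copy} and induction show that~$(v^*,b^*)$ divides~$f_0$ as well. By Lemma~\ref{lem:rules}(a), the move~$(v,b)$ divides~$f$.

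{\em Case 2: we have~$e=(b,d)$.} By Lemma~\ref{lem:stay}, the pair~$(v,v')$ is marked by~$f_0$. The next sibling of~$v$ is now~$d$, so that induction gives~$f_0=(v,d)\cdot f'$. The pair~$(v,v')$ is marked by~$f'$, by Lemma~\ref{lem:stay} again. So is~$(v^*,v'^*)$, by Lemma~\ref{lem:copy} for the block with roots~$v$ and~$b$. By induction, both~$(v,b)$ and~$(v^*,b^*)$ divide~$f'$, and hence their product does. Thus~$f$ is divisible by
\[
(b,d)\cdot(v,d)\cdot(v^*,b^*)\cdot(v,b).
\]
This is the right-hand side of~\eqref{eq:heptagon} for the siblings~$v,b,d$. The left-hand side begins with~$(v,b)$.

{\em Case 3: we have~$e=(c,v)$.} We use the notation of Lemma~\ref{lem:interrupt}, with~$b_0=b$. By part~(a), the pair~$(c^*,v')$ is marked by~$f_0$, so that~$e_0$ divides~$f_0$ by induction. If~$k>0$, Lemma~\ref{lem:stay} shows that~$(c^*,v')$ is marked by the remainder. The next sibling of~$c^*$ is now~$b_1$, and so~$e_1$ divides that remainder. Continuing in this way, we find~$f_0=e_0\cdots e_k\cdot f'$.

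By part~(b) and induction, the move~$(v,b)$ divides~$f'$. The moves~$e_1,\dots,e_k$ take place below~$b$, so~$(v,b)$ divides~$e_1\cdots e_k\cdot f'$ by Lemma~\ref{lem:rules}(a). Thus~$f$ is divisible by
\[
(c,v)\cdot(c^*,b)\cdot(v,b).
\]
This is the left-hand side of~\eqref{eq:heptagon} for the siblings~$c,v,b$. The right-hand side begins with~$(v,b)$.
\end{proof}

The passage from the faithfulness of~$\Phi$ to right cancellation in the next proof is Dehornoy's~\cite{Deh:Garside}.

\begin{theorem}\label{thm:embedding}
The functor~$\Phi$ is faithful, the monoid~$\MLD$ is cancellative, and the homomorphism~$\MLD\to\GLD$ is injective.
\end{theorem}

\begin{proof}
Let~$f$ and~$g$ be morphisms with the same source and target, and with~$\Phi(f)=\Phi(g)$. If~$f$ is an identity, then so is~$g$. Otherwise write~$f=e\cdot f'$ with a move~$e=(c,d)$. The pushes in~$\Phi(e)$ commute, and each begins with the move at its occurrence. As~$\Phi(e)$ divides~$\Phi(g)$, the pair~$(c,d)$ is marked by~$g$. Theorem~\ref{thm:comparison} gives~$g=e\cdot g'$, and left cancellation gives~$\Phi(f')=\Phi(g')$. By induction we have~$f'=g'$. Hence~$\Phi$ is faithful.

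Now suppose that~$aD_\alpha=bD_\alpha$ in~$\MLD$, and choose a term~$[F]$ on which this element acts. The operator~$D_\alpha$ is injective. Therefore~$a$ and~$b$ define morphisms~$f,g\colon F\to F'$ with the same target, and~$f\cdot e=g\cdot e$ for a move~$e$. Since~$e$ divides~$\Delta_{F'}$, equation~\eqref{eq:natural} gives
\[
\Delta_F\cdot\Phi(f)=f\cdot\Delta_{F'}=g\cdot\Delta_{F'}=\Delta_F\cdot\Phi(g).
\]
It follows that~$\Phi(f)=\Phi(g)$, and so~$a=b$. Thus~$\MLD$ is right cancellative. It is left cancellative and has common right multiples by Theorem~\ref{thm:Dehornoy}(a). By Ore's theorem it embeds in a group, and hence in~$\GLD$.
\end{proof}

\begin{corollary}\label{cor:coherence}
If~$t\bullet a=t\bullet b$ for some term~$t$, then~$a=b$ in~$\MLD$. For every term~$t$, the terms~$t\bullet a$ form a lattice when ordered by expansion.
\end{corollary}

\begin{proof}
The first claim combines Theorems~\ref{thm:Dehornoy}(b) and~\ref{thm:embedding}. It implies that~$t\bullet a$ expands into~$t\bullet b$ if and only if~$a$ is a left divisor of~$b$. Joins therefore exist by Theorem~\ref{thm:Dehornoy}(a). The common lower bounds of two elements form a finite non-empty set, and its join is their meet.
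\end{proof}

In other words, every diagram in~$\bfL$ commutes.

\section{Quillen cohomology of shelves}\label{sec:homology}

We turn from the relations between expansions to the homology of the shelves they describe. For a shelf~$X$, the rack complex has~$\CR_n(X)=\bbZ[X^n]$ and the differential~$\sum_j(-1)^j(\delta^0_j-\delta^1_j)$. Here~$\delta^0_j$ omits the entry~$x_j$, and~$\delta^1_j$ omits it after letting it act on all later entries. We write~$\HR_*(X)$ for the homology, and~$\HR^*(X;A)$ for the cohomology with coefficients in an abelian group~$A$.

\subsection{Positive braids}

The positive braid monoid~$B_k^+$, with generators~$s_1,\dots,s_{k-1}$, acts on~$X^k$ from the right. The generator~$s_i$ replaces~$(x_i,x_{i+1})$ by~$(x_i\rhd x_{i+1},x_i)$.

\begin{lemma}\label{lem:free_action}
Let~$X$ be a free shelf and~$x\in X^k$. If~$x\beta=x\beta'$ with~$\beta,\beta'\in B_k^+$, then~$\beta=\beta'$.
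\end{lemma}

\begin{proof}
Represent~$x$ by a forest of~$k$ terms. Words for~$\beta$ and~$\beta'$ give two sequences of moves between the roots. The results represent the same tuple. By Theorem~\ref{thm:Dehornoy}(a), equivalent terms have a common expansion, so the results become equal after further moves below the roots. By Corollary~\ref{cor:coherence}, the two extended sequences agree in~$\MLD$. Now apply the homomorphism~$\MLD\to B_\infty^+$ that sends~$D_{1^{i-1}}$ to~$s_i$ and all other generators to~$1$.
\end{proof}

\begin{remark}
This consequence of coherence was known before, from the work of Dehornoy and Laver on braid orderings~\cite{Deh:braids,Laver:braids}. It is all that the present section needs from the previous one.
\end{remark}

For~$0\leqslant n\leqslant k$, let~$P_n\subseteq B_k^+$ be the submonoid generated by the~$s_i$ with~$i>n$, and put~$W_n=\bbZ B_k^+\otimes_{\bbZ P_n}\bbZ$. Right multiplication by~$\sum_{j=1}^n(-1)^js_j\cdots s_{n-1}$ defines maps~$W_n\to W_{n-1}$. They form a complex of left~$\bbZ B_k^+$-modules, because
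\[
(s_i\cdots s_{n-1})(s_{j-1}\cdots s_{n-2})=(s_j\cdots s_{n-1})(s_i\cdots s_{n-2})s_{n-1}
\]
for~$i<j\leqslant n$. Complexes of this kind are familiar from homological stability~\cite{EVW,Boyd}.

\begin{lemma}\label{lem:exact}
For~$k\geqslant1$, the complex~$0\to W_k\to\dots\to W_0\to0$ is exact.
\end{lemma}

\begin{proof}
For a positive braid~$\gamma$, let~$R(\gamma)$ be the set of all~$i$ such that~$s_i$ is a right divisor of~$\gamma$. Let~$\omega_n=(s_1\cdots s_{n-1})\omega_{n-1}$ be the half twist on the first~$n$ strands, with~$\omega_0=1$. We use three standard consequences of the existence of least common left multiples in~$B_k^+$, see~\cite{Garside,DDGKM}. First, the right~$P_n$-set~$B_k^+$ is free on the braids~$\beta$ with~$R(\beta)\subseteq\{1,\dots,n\}$. Second, the left multiples of~$\omega_n$ are the~$\gamma$ with~$R(\gamma)\supseteq\{1,\dots,n-1\}$. Third, for~$i>n$ we have~$i\in R(\beta\omega_n)$ if and only if~$i\in R(\beta)$.

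Rename the basis element~$\beta$ of~$W_n$ as~$(\gamma,n)$, where~$\gamma=\beta\omega_n$. The braids~$\gamma$ that arise are those with~$R(\gamma)=\{1,\dots,m\}$ for some~$0\leqslant m\leqslant k-1$, and each arises exactly for~$n=m$ and~$n=m+1$. Filter by the length of~$\gamma$. The terms of the differential with~$j>1$ lower the filtration. The term with~$j=1$ preserves it exactly when~$R(\gamma)$ contains no~$i\geqslant n$, and then it sends~$(\gamma,m+1)$ to~$-(\gamma,m)$. So the associated graded complex is exact.
\end{proof}

\subsection{Free shelves}

\begin{theorem}\label{thm:free}
If~$X$ is the free shelf on a set~$S$, then
\[
\HR_n(X)\cong
\begin{cases}
\bbZ&n=0,\\
\bbZ S&n=1,\\
0&n\geqslant2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let~$T$ be the monoid generated by~$X$ with the relations~$xy=(x\rhd y)x$. Its elements of length~$l$ form the set~$T_l=X^l/B_l^+$. A term is a sequence of terms followed by a last variable, and a move happens either inside one member of the sequence or between two of them. Therefore~$X\cong T\times S$ as a left~$T$-set.

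In~$\CR_{n+1}(X)$ the two faces with~$j=n+1$ cancel. It follows that~$\CR_{\bullet+1}(X)$ is a sum, indexed by~$S$, of copies of a complex with groups~$\bbZ[X^n\times T]$. We have to show that the homology of this complex is~$\bbZ$, in degree zero. Filter it by the weight~$k=n+l$, where~$l$ is the length in~$T$. The faces~$\delta^0_j$ lower the weight, and the faces~$\delta^1_j$ preserve it. The part of weight zero is~$\bbZ$. The graded piece of weight~$k\geqslant1$ is
\[
\bbZ[X^\bullet\times T_{k-\bullet}]\cong\bbZ[X^k]\otimes_{\bbZ B_k^+}W_\bullet,
\]
up to the sign of the differential.

Since~$B_k^+$ is free as a right~$P_n$-set, we have
\[
\Tor_*^{\bbZ B_k^+}(\bbZ[X^k],W_n)\cong\Tor_*^{\bbZ P_n}(\bbZ[X^k],\bbZ).
\]
The right-hand side is the homology of the category defined by the action of~$P_n$ on~$X^k$. Parallel morphisms in this category are equal by Lemma~\ref{lem:free_action}, and~$P_n$ has common right multiples. So each component is a directed set, its nerve is contractible, and the higher~$\Tor$ groups vanish. The bounded exact complex of Lemma~\ref{lem:exact} therefore stays exact after tensoring with~$\bbZ[X^k]$.
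\end{proof}

\subsection{Arbitrary shelves}

Shelves are the models of an algebraic theory. Every shelf~$X$ thus has a cofibrant simplicial resolution~$F_\bullet\to X$ by free shelves~\cite[II.4]{Quillen}. Regard an abelian group~$A$ as a shelf with~$a\rhd b=b$. The Quillen cohomology~$\rmD^*(X;A)$ is the cohomology of the cosimplicial group of shelf morphisms~$F_\bullet\to A$.

\begin{theorem}\label{thm:Quillen}
For every shelf~$X$, every abelian group~$A$, and all~$n\geqslant0$, there is a natural isomorphism
\[
\HR^{n+1}(X;A)\cong\rmD^n(X;A).
\]
\end{theorem}

\begin{proof}
We follow~\cite[Sec.~3]{Szymik} and compute the cohomology of the double complex~$\Hom(\CR_{p+1}(F_q),A)$, with~$p,q\geqslant0$, in two ways.

For fixed~$q$, Theorem~\ref{thm:free} shows that the cohomology is concentrated in~$p=0$. There it is the group of maps~$\varphi\colon F_q\to A$ with~$\varphi(x\rhd y)=\varphi(y)$, and these are the shelf morphisms. So the total cohomology is~$\rmD^*(X;A)$.

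For fixed~$p$, the map~$F_\bullet^{p+1}\to X^{p+1}$ is a weak equivalence of simplicial sets with a discrete target. Hence the cohomology is~$\Hom(\CR_{p+1}(X),A)$, concentrated in~$q=0$. So the total cohomology is also~$\HR^{*+1}(X;A)$.
\end{proof}

\begin{remark}
Together with the comparison theorem for racks in~\cite{Szymik}, this shows that a rack has the same Quillen cohomology with coefficients in~$A$ in the theory of racks as in the theory of shelves.
\end{remark}

\end{document}
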